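\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\D{\mathscr D}\def\L{\mathscr L}\def\d{{\rm d}}\def\e{{\rm e}}
\def\Ent{{\rm Ent}}\def\div{{\rm div}}\def\tr{{\rm tr}}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\pp{\partial}
\def\vv{\varepsilon}\def\dd{\delta}\def\Si{\Sigma}\def\ls{\lesssim}

\title{\bf Time-Uniform Log-Harnack Inequality for the Landau--Coulomb Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t^*$ be the nonlinear semigroup of the homogeneous Landau equation with
Coulomb potential. For bounded, rapidly decreasing initial densities we prove
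$$\Ent(P_t^*g|P_t^*f)\le C\min\big\{\Ent(g|f),\ (1+t^{-1})\W_\rho(f,g)^2\big\},
\quad t>0,$$
where $\W_\rho$ is the Wasserstein distance of an explicit anisotropic metric and
$C$ does not depend on time. The data need not be continuous, positive or close to
equilibrium. The metric and the short time rate are optimal. For the Euclidean
distance $\W_2$ the inequality is false, and the $\W_2$-Lipschitz constant of
$P_t^*$ grows at least like $t^{2/9}$.
\end{abstract}

\section{Introduction}

The velocity distribution of a spatially homogeneous plasma is modelled by the
Landau--Coulomb equation
\begin{equation}\label{LE}
\pp_tf=\div(A_f\nn f-b_ff)=A_f:\nn^2f+8\pi f^2\quad\text{on }\R^3,
\end{equation}
where $A_f=a*f$, $b_f=b*f$ and
$$a(z)=|z|^{-3}(|z|^2I-z\otimes z),\qquad b(z)=\div\,a(z)=-2|z|^{-3}z.$$
It is the Fokker--Planck equation of the distribution dependent SDE (DDSDE)
\begin{equation}\label{DD}
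\d X_t=2(b*\L_{X_t})(X_t)\,\d t+\sqrt{2(a*\L_{X_t})(X_t)}\,\d W_t,
\end{equation}
in which $\L_{X_t}$ is the law of $X_t$ and $W_t$ is a Brownian motion. We write
$f_t=P_t^*f_0$ and $\Ent(g|f)=\int g\log(g/f)$.

Motivated by Landau type equations, Wang \cite{W} developed Wasserstein estimates
and Harnack inequalities for DDSDEs. The log-Harnack inequality there is equivalent
to the entropy-cost estimate
\begin{equation}\label{EC}
\Ent(P_t^*g|P_t^*f)\le c(t)\W_2(f,g)^2.
\end{equation}
It was proved for invertible, distribution-free noise, and therefore does not cover
the Landau equation. In \cite[Remark 6.1]{W} it is also suggested, for Maxwell
molecules, that the stability constant of $P_t^*$ should be bounded in time. We
study both questions for the Coulomb potential, which is the physical case.

Ren and Wang \cite{RW} extended \eqref{EC} to uniformly elliptic noise with regular
dependence on the distribution, and Huang, Ren and Wang \cite{HRW1,HRW2} treated
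singular interactions in the drift. Equation \eqref{DD} falls outside these results:
the interaction in the noise is singular too, and the diffusion matrix degenerates
at infinity, at different rates in different directions. For \eqref{LE} itself,
Fournier \cite{F} proved uniqueness and finite time $\W_2$-stability of bounded
solutions, and Guillen and Silvestre \cite{GS} proved global regularity. Tabary
\cite{T} obtained a weak-strong estimate in relative entropy on finite time
intervals, under bounds on logarithmic derivatives of the reference solution. Feng
and Wang \cite{FW} propagate such bounds from data lying between two Gaussians, and
use them to approximate \eqref{LE} by particles. Relaxation to equilibrium is studied
in \cite{CDH,CM}.

We work with the classes
$$\D_K=\Big\{f:\ \int f=1,\ \ 0\le f(v)\le K_k\<v\>^{-k}\text{ for all }k\ge0\Big\},$$
where $K=(K_k)_{k\ge 0}$ is a sequence of positive numbers and
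$\<v\>=(1+|v|^2)^{1/2}$. Let $\W_\rho$ be the $L^2$-Wasserstein distance of the metric
\begin{equation}\label{RHO}
\rho(v,w)=|\Psi(v)-\Psi(w)|,\qquad \Psi(v)=\<v\>^{1/2}\big(v,\<v\>^2\big)\in\R^4 .
\end{equation}
This metric expresses the familiar anisotropy of $A_f$; a lifting to a paraboloid is
used in a similar way for the Boltzmann equation in \cite{GrS}. Our main result is
that for some $C=C(K)$,
\begin{equation}\label{MAIN}
\Ent(P_t^*g|P_t^*f)\le C\min\big\{\Ent(g|f),\ (1+t^{-1})\W_\rho(f,g)^2\big\},
\quad t>0,\ f,g\in\D_K.
\end{equation}
The two solutions may have different equilibria, and their data may have disjoint
supports. Boundedness of the data is used throughout. In particular we do not settle
uniqueness for data having only finite energy and entropy.

There are two difficulties. For large time, the linearized operator has no spectral
gap, and we have no pointwise control of $\nn\log f_t$. We symmetrize the production
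of relative entropy with respect to the \emph{minimum} of the two densities. The
symmetric part has a good sign, and every remaining term contains a power of the
distance to equilibrium, which is integrable in time. For small time, the two
processes have different diffusion matrices, so that coupling by change of measure is
not available. We interpolate the initial points and the coefficients with one
parameter, and move this parameter during $[t/2,t]$. This combines the semigroup
interpolation of \cite{RoW} with the observation, used in \cite{BRS,RW}, that a
difference of diffusion matrices acts as a drift controlled by the Fisher information.

Section 2 collects a priori estimates. The two bounds in \eqref{MAIN} are proved in
Sections 3 and 4. Section 5 shows that $\rho$ is the optimal cost, that \eqref{EC}
fails, and that there is no time-uniform Lipschitz estimate in $\W_2$.

Below, $x\ls y$ means $x\le Cy$. Constants $c,C>0$ depend only on $K$ and on the
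exponents in the formula at hand.

\section{Existence, uniqueness and a priori estimates}

For $f\in\D_K$ let $M_f$ be the Maxwellian with the same mean $\bar v_f$ and
temperature $T_f$. Note that $|\bar v_f|+T_f+T_f^{-1}\ls1$. The following statement
is essentially known. We derive it from the literature in Subsection 2.3.

\begin{prp}\label{P}
For every $K$ there is $K'$ such that, for $f_0\in\D_K$, equation \eqref{LE} has a
unique bounded weak solution of finite energy. It is smooth and positive for $t>0$,
belongs to $C([0,\infty);L^1)$, conserves $M_f$, and satisfies $f_t\in\D_{K'}$ and
\begin{equation}\label{AP}
|\nn^jf_t(v)|\ls(t\land1)^{-j/2}\<v\>^{-k},\qquad \Ent(f_t|M_f)\ls(1+t)^{-k},
\qquad j,k\ge0,\ t>0.
\end{equation}
\end{prp}

\subsection{Estimates on the coefficients}

Let
$$S(v)=\<v\>^{1/2}\Big(I+\frac{v\otimes v}{1+\<v\>}\Big),\qquad \Si(v)=S(v)^{-1}.$$
The eigenvalues of $S(v)$ are $\<v\>^{3/2}$ along $v$ and $\<v\>^{1/2}$ on $v^\perp$.
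Drifts will be measured by $|S\cdot|$ and gradients by $|\Si\cdot|$. Direct
calculation gives, for $e\in\R^3$ and $j\ge1$,
\begin{equation}\label{GEO}
\begin{gathered}
|\Si(v)e|^2=\<v\>^{-3}(|e|^2+|v\times e|^2),\qquad |D\Psi(v)e|\asymp|S(v)e|,\\
|\nn^jS|+|\nn^{j+1}\Psi|\ls\<v\>^{1/2},\qquad |\Si|\le\<v\>^{-1/2}.
\end{gathered}
\end{equation}
Since the Jacobian of $v\mapsto\<v\>^{1/2}v$ is symmetric and at least $I$, we also have
\begin{equation}\label{RE}
|v-w|\le\rho(v,w)\ls(\<v\>+\<w\>)^{3/2}|v-w|.
\end{equation}

\begin{lem}\label{L1}
With $z=v-w\neq0$,
\begin{align}
|S(v)\nn^ja(z)S(v)|&\ls\<w\>^5(1+|z|^{-1-j}),\quad j=0,1,\label{K1}\\
|S(v)a(z)S(w)|&\ls(\<v\>\land\<w\>)^5(1+|z|^{-1}),\label{K2}\\
|S(v)b(z)|&\ls\<w\>^2(1+|z|^{-2}).\label{K3}
\end{align}
For a probability density $m$, with constants depending only on upper bounds for
$\|m\|_\infty$ and $\int\<w\>^{10}m$,
\begin{equation}\label{EL}
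cI\le SA_mS\le CI.
\end{equation}
\end{lem}

\begin{proof}
Write $a(z)=|z|^{-3}J_z^*J_z$, where $J_ze=z\times e$. Since
$|J_vS(v)|\le\<v\>^{3/2}$ and $J_z=J_v-J_w$,
$$|J_zS(v)|\ls\<v\>^{3/2}(|z|\land\<w\>).$$
So the left side of \eqref{K1} is $\ls\<v\>^3|z|^{-3}(|z|\land\<w\>)^{2-j}$, and that
of \eqref{K2} is $\ls\<v\>^{3/2}\<w\>^{3/2}|z|^{-2}(|z|\land\<w\>)$. Using
$\<v\>\ls\<w\>\<z\>$, and the symmetry of \eqref{K2} in $v,w$, we get
\eqref{K1}--\eqref{K3}.

The upper bound in \eqref{EL} follows from \eqref{K1} and the Cauchy--Schwarz
inequality. Take $R\ls1$ with $m(B_R)\ge\frac12$. For $|e|=1$,
$$e\cdot A_m(v)e\ge c\<v\>^{-3}\int_{B_R}|(v-w)\times e|^2m(w)\,\d w.$$
The integral is at least $\frac14|v\times e|^2-R^2$. It is also at least $c$, because
a bounded density gives small mass to thin tubes in $B_R$. By \eqref{GEO} this proves
the lower bound.
\end{proof}

We shall use the Hellinger distance $\dd(f,g)=\|\sqrt g-\sqrt f\|_2$, which satisfies
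$\dd(f,g)^2\le2\land\Ent(g|f)$.

\begin{lem}\label{L2}
Let $f,g\in\D_K$, $\dd=\dd(f,g)$, $|u|\le|g-f|$ and $r\in(0,1]$. Then
\begin{align}
\|SA_uS\|_\infty&\ls\dd,\label{DA}\\
\|SA_{g-f}S\|_\infty&\ls r^{1/2}\dd+r^{-1/2}\W_2(f,g),\label{DW}
\end{align}
and for every probability density $p\ls r^{-3}\<v\>^3$,
\begin{equation}\label{DB}
\int|Sb_u|^2p\ls r^{-1}\dd^2.
\end{equation}
\end{lem}

\begin{proof}
For every $k$ we have
\begin{equation}\label{HU}
\|\<v\>^ku\|_1+\|\<v\>^ku\|_2\ls\dd,
\end{equation}
so \eqref{K1} implies \eqref{DA}. By \eqref{K3}, the contribution of $|z|>r$ to
$Sb_u$ is uniformly $\ls r^{-1/2}\dd$. By Young's inequality, the contribution of
$|z|\le r$ has norm $\ls r\dd$ in $L^2(\<v\>^3\d v)$. This gives \eqref{DB}.

For \eqref{DW}, fix $v$ and a smooth cutoff $1_{B_1}\le\chi\le1_{B_2}$. The kernel
$\chi(z/r)a(z)$ contributes $\ls r^{1/2}\dd$. Put
$$k(w)=(1-\chi(z/r))S(v)a(z)S(v),\qquad \kappa(w)=\<w\>^5\big(1+(r+|z|)^{-2}\big).$$
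By \eqref{K1}, $|k|+|\nn k|\ls\kappa$. Hence
$$|k(x)-k(y)|\ls|x-y|(\kappa(x)+\kappa(y)).$$
This is clear if $|x-y|\ge1$. Otherwise, integrate along a path from $x$ to $y$ of
length $\ls|x-y|$ that stays at distance at least $|v-x|\land|v-y|$ from $v$. Since
$\int\kappa^2(f+g)\ls r^{-1}$, integration against an optimal coupling finishes the
proof.
\end{proof}

\subsection{Estimates on the linear equation}

For a family $(m_t)$ of probability densities consider
\begin{equation}\label{LIN}
\pp_tp=\div(A_m\nn p-b_mp)=A_m:\nn^2p+8\pi mp .
\end{equation}
Let $r_t=\frac12\sqrt{t\land1}$, and let $\bar p(t,v)$ be the average of $p$ over
$$Q(t,v)=\{(s,w):\ t-r_t^2<s\le t,\ |S(v)(w-v)|<r_t\}.$$

\begin{lem}\label{L3}
Let $m$ be a convex combination of two smooth solutions of \eqref{LE} on $(0,T]$, and
let $p$ be a smooth solution of \eqref{LIN}, all consisting of probability densities.
\begin{enumerate}
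\item[$(1)$] If $\|m_t\|_\infty+\int\<w\>^{10}m_t\ls1$, then
$p\ls\bar p\ls r_t^{-3}\<v\>^{5/2}$.
\item[$(2)$] If the two solutions stay in $\D_K$, then they satisfy the first estimate
in \eqref{AP}, and
\begin{equation}\label{FI}
|\Si\nn p|^2\ls r_t^{-2}p\,\bar p,\qquad
\int\frac{|\Si\nn p_t|^2}{p_t}\ls\frac1{t\land1}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{GEO}, $S(v)\Si(w)$ and $S(w)\Si(v)$ are bounded for $|v-w|\le1$. So, by
\eqref{EL}, the substitution $s=t+r_t^2s'$, $w=v+r_t\Si(v)x$ turns \eqref{LIN} on
$Q(t,v)$ into a uniformly parabolic equation in non-divergence form on the unit
cylinder, with bounded zero order coefficient. We use the local maximum principle, the
Krylov--Safonov estimate and the interior Schauder estimates; see
\cite[Chapters IV and VII]{L}. The first of these gives (1), because the ellipsoid in
$Q(t,v)$ has volume $cr_t^3\<v\>^{-5/2}$.

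Let $f$ be one of the two solutions in (2). Apply the Krylov--Safonov estimate with
$p=m=f$. Powers of $\<v\>$ are absorbed by the decay of $f$, so for some $\gamma>0$
and all $k$,
$$|f_s(v)-f_{s'}(w)|\ls\<v\>^{-k}\Big(\frac{|s-s'|^{1/2}+|v-w|}{r_t}\Big)^\gamma,
\quad s,s'\in[t-r_t^2,t],\ |v-w|\le r_t.$$
By \eqref{K1}, the rescaled coefficients of \eqref{LIN} are then uniformly H\"older
continuous. Schauder estimates, iterated with $\nn^jA_f=A_{\nn^jf}$, give the bounds
on $\nn^jf$. For general $p$ they give $|\nn_x^2p|\ls\bar p(t,v)$ on
$\{s'=0,\ |x|\le\frac14\}$. Since $p\ge0$, Taylor's formula yields
$$r_t|\Si\nn p|\ls\ell^{-1}p+\ell\bar p\quad\text{at }(t,v),\qquad 0<\ell\le\tfrac14.$$
As $p\ls\bar p$, optimizing in $\ell$ proves the first inequality in \eqref{FI}.
Finally, $(s,w)\in Q(t,v)$ implies $|S(w)(v-w)|\ls r_t$ and $\<v\>\asymp\<w\>$. By
Fubini's theorem $\int\bar p(t,v)\d v\ls1$, which proves the second one.
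\end{proof}

Taking $p=m=f$ in \eqref{FI}, we obtain in the situation of (2)
\begin{equation}\label{FI2}
\int\<v\>^k\frac{|\nn f_t|^2}{f_t}\ls\frac1{t\land1},\qquad k\ge0.
\end{equation}

\subsection{Proof of Proposition \ref{P}}

We use the following results on \eqref{LE}.
\begin{enumerate}
\item[(R1)] \cite[Theorems 1.1 and 1.2]{GS}. Data bounded by a Maxwellian have a global
classical solution. It is a positive Schwartz function for $t>0$, and its Fisher
information $\int|\nn f_t|^2/f_t$ is non-increasing.
\item[(R2)] \cite[Theorem 3.7]{S}, restated in \cite[Section 2]{GS}. For $k$ large
enough, a bound on $\sup_t\|\<v\>^kf_t\|_2$ implies $\|f_t\|_\infty\le C(1+t^{-3/4})$.
\item[(R3)] \cite[Theorem 2 and Lemma 8]{CDH}. If $f_0$ has finite entropy and all
moments, then $\int\<v\>^kf_t\le C_k(1+t)$ and $\Ent(f_t|M_f)\le C_k(1+t)^{-k}$ for all
$k$. After normalizing $M_f$, the constants depend only on bounds for the entropy and
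the moments of $f_0$.
\item[(R4)] \cite{F}. Weak solutions with bounded energy in
$L^1_{loc}([0,\infty);L^\infty)$ are unique.
\end{enumerate}

First let $f_0\in\D_K\cap C_c^\infty$. By the maximum principle, $f_t\le2K_0$ for
$t\le t_0:=(16\pi K_0)^{-1}$. On this interval $A_f$ is bounded, so
$K_k\e^{Ct}\<v\>^{-k}$ is a supersolution of \eqref{LIN} with $m=f$. Thus \eqref{FI2}
bounds the Fisher information at $t_0$. By (R1) and the Sobolev inequality,
$\sup_t\|f_t\|_3\ls1$. By (R3) and Pinsker's inequality,
$$\int\<v\>^k|f_t-M_f|\le\|f_t-M_f\|_1^{1/2}\Big(\int\<v\>^{2k}|f_t-M_f|\Big)^{1/2}\ls1 .$$
Interpolation and (R2) give $\sup_t\|f_t\|_\infty\ls1$. The inequality $f\ls\bar f$
and the moment bounds then give $f_t\ls\<v\>^{-k}$ for $t\ge t_0$ as well. So
\eqref{AP} follows from Lemma \ref{L3} and (R3).

A general $f_0\in\D_K$ is an $L^1\cap L^2$-limit of such data in a fixed larger class.
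By \eqref{AP} and the boundedness of the coefficients, a subsequence of the solutions
converges to a weak solution with the same bounds. It is unique by (R4), and positive
by the strong maximum principle. The inequality $\|f_t\|_2^2\le\|f_0\|_2^2+Ct$ passes
to the limit. With weak continuity it gives continuity at $t=0$ in $L^2$, hence in
$L^1$. \qed

\section{Time-uniform entropy stability of $P_t^*$}

\begin{thm}\label{T1}
There is $C=C(K)$ such that for all $f_0,g_0\in\D_K$,
$$\Ent(P_t^*g_0|P_t^*f_0)\le C\,\Ent(P_s^*g_0|P_s^*f_0),\qquad 0\le s\le t<\infty.$$
\end{thm}

We omit the time variable when no confusion is possible. Define
$$\lambda_f(v)=\frac{v-\bar v_f}{T_f},\qquad q_f=\nn\log\frac f{M_f}=\nn\log f+\lambda_f .$$
Because $a(z)z=0$, we have $a(v-w)\lambda_f(w)=a(v-w)\lambda_f(v)$. So \eqref{LE} reads
\begin{equation}\label{V}
\pp_tf=\div(fV_f),\qquad V_f=A_fq_f-U_f,\qquad U_f=a*(fq_f)=b_f+A_f\lambda_f .
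\end{equation}
Both expressions for $U_f$ will be used. For the two solutions $f,g$, put
$$H=\Ent(g|f),\quad \dd=\dd(f,g),\quad h=\log\frac gf,\quad \xi=q_g-q_f,\quad
\zeta=\lambda_f-\lambda_g,$$
so that $\nn h=\xi+\zeta$, and
$$N=\int g|\Si\xi|^2,\qquad
\eta^2=\int f|\Si q_f|^2+\int g|\Si q_g|^2+\Ent(f|M_f)+\Ent(g|M_g).$$
By \eqref{FI2}, $\eta$ is locally bounded on $(0,\infty)$. By \eqref{HU}, the means and
the temperatures of $f$ and $g$ differ by $O(\dd)$. Since $|\Si(v)v|\le1$, it follows
that
\begin{equation}\label{ZE}
|\Si\lambda_f|+|\Si\lambda_g|\ls1,\qquad |\Si\zeta|\ls\dd .
\end{equation}

\begin{lem}\label{L4}
If $H(s)<\infty$ for some $s\ge0$, then $H$ is finite on $[s,\infty)$ and locally
absolutely continuous there, and almost everywhere
\begin{equation}\label{H1}
H'=-\int g\,\nn h\cdot(V_g-V_f)\le-cN+C(1+\eta^2)\dd^2 .
\end{equation}
Moreover,
\begin{equation}\label{ETA}
\int_n^{n+1}\eta^2\,\d t\ls(1+n)^{-k},\qquad n,k\ge0.
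\end{equation}
\end{lem}

\begin{proof}
The second expression for $U$ in \eqref{V} gives
$$V_g-V_f=A_f\xi+R_0,\qquad R_0=A_{g-f}(q_g-\lambda_g)-b_{g-f}+A_f\zeta .$$
By \eqref{EL}, \eqref{ZE} and Lemma \ref{L2} with $r=1$, we have
$\|SR_0\|_{L^2(g)}\ls(1+\eta)\dd$.

Take $\chi_n\in C_c^\infty(0,\infty)$ with $0\le\chi_n\uparrow1$, and define $\Phi_n$ by
$x\Phi_n''(x)=\chi_n(x)$ and $\Phi_n(1)=\Phi_n'(1)=0$. Then
$H_n:=\int f\Phi_n(g/f)\uparrow H$. The functions $\Phi_n'$ and $\Phi_n-x\Phi_n'$ are
bounded, and $f\asymp g$ where $\chi_n(g/f)\ne0$. Hence \eqref{AP} and \eqref{FI2}
justify, for $t>0$,
$$H_n'=-\int g\chi_n(g/f)\,(\xi+\zeta)\cdot(A_f\xi+R_0)
\le-c\int g\chi_n(g/f)|\Si\xi|^2+C(1+\eta^2)\dd^2 .$$
Suppose $s>0$. Integrating over $[s,t]$ and using monotone convergence, we find that
$H(t)$ and $\int_s^tN$ are finite. Dominated convergence then gives \eqref{H1}.

Apply this to the pair $(M_f,f)$ in place of $(f,g)$. Since $U_{M_f}=0$, we have
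$U_f=b_{f-M_f}+A_{f-M_f}\lambda_f$, and Lemma \ref{L2} yields
$$-\frac{\d}{\d t}\Ent(f|M_f)=\int fq_f\cdot(A_fq_f-U_f)
\ge c\int f|\Si q_f|^2-C\,\Ent(f|M_f).$$
The same holds for $g$, so \eqref{ETA} follows from \eqref{AP}. In particular $\eta^2$
is integrable at $0$. As $H_n$ is continuous at $0$ by Proposition \ref{P}, the
argument above now covers $s=0$ too.
\end{proof}

Inequality \eqref{H1} alone allows exponential growth. The next lemma is the key step.

\begin{lem}\label{L5}
There is $\kappa=\kappa(K)\in(0,\frac12]$ such that, at times when $\eta\le1$ and
$N<\infty$,
$$-\int g\,\nn h\cdot(V_g-V_f)\le C\eta^\kappa\dd(\sqrt N+\dd).$$
\end{lem}

\begin{proof}
If $\eta=0$, then $V_f=V_g=0$. So let $\eta>0$, and put $m=f\land g$. Then
\begin{equation}\label{M}
\|\Si\xi\|_{L^2(m)}\ls\eta,\qquad g-m\le2\sqrt g\,|\sqrt g-\sqrt f|,\qquad
f-m\le2\sqrt f\,|\sqrt g-\sqrt f|.
\end{equation}
The first expression for $U$ in \eqref{V} gives
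$$V_g-V_f=A_f\xi-a*(m\xi)+R,\qquad R=A_{g-f}q_g-a*\big((g-m)q_g-(f-m)q_f\big).$$
Accordingly, $\int g\nn h\cdot(V_g-V_f)=I_1+\dots+I_5$ with
\begin{gather*}
I_1=\int m\nn h\cdot\big(A_m\xi-a*(m\xi)\big),\qquad I_2=\int m\nn h\cdot A_{f-m}\xi,\\
I_3=\int(g-m)\nn h\cdot A_f\xi,\qquad I_4=-\int(g-m)\nn h\cdot a*(m\xi),\qquad
I_5=\int g\nn h\cdot R .
\end{gather*}
We bound each term from below.

(a) The vector $\zeta(v)-\zeta(w)$ is parallel to $v-w$. So symmetrization gives
$$I_1=\frac12\iint m(v)m(w)\,(\xi(v)-\xi(w))\cdot a(v-w)(\xi(v)-\xi(w))\,\d v\,\d w\ge0.$$

(b) Since $A_{f-m}\ge0$, it follows from \eqref{DA}, \eqref{ZE} and \eqref{M} that
$$I_2\ge\int m\,\zeta\cdot A_{f-m}\xi\ge-C\eta\dd^2 .$$

(c) Likewise $I_3\ge-C\dd\int(g-m)|\Si\xi|$. Let $B=\{\eta g>f\}$. Outside $B$ we have
$g\le m/\eta$, so by \eqref{M},
$$\int(g-m)|\Si\xi|\ls\eta^{1/2}\dd+\sqrt{N\,g(B)} .$$
Now $f(B)\le\eta$, and $\|f-M_f\|_1+\|g-M_g\|_1\ls\eta$ by Pinsker's inequality. The
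parameters of the Maxwellians lie in a compact set, so
$\int M_g^{\ell}M_f^{1-\ell}\ls1$ for some $\ell=\ell(K)>1$. With
$2\kappa=1-1/\ell$, H\"older's inequality gives
$$g(B)\ls\eta+M_g(B)\ls\eta+M_f(B)^{2\kappa}\ls\eta^{2\kappa}.$$
Hence $I_3\ge-C\eta^\kappa\dd(\sqrt N+\dd)$.

(d) By \eqref{K2}, \eqref{M} and the Cauchy--Schwarz inequality,
$\|S\,a*(m\xi)\|_\infty\ls\eta$. Therefore
$$|I_4|\ls\eta\dd\|\Si\nn h\|_{L^2(g)}\ls\eta\dd(\sqrt N+\dd).$$

(e) By \eqref{M},
$$\big|S\,a*((g-m)q_g)\big|^2(v)\le4\dd^2\int|S(v)a(v-w)S(w)|^2\,(g|\Si q_g|^2)(w)\,\d w.$$
By \eqref{K2}, $\int g(v)|S(v)a(v-w)S(w)|^2\d v\ls1$ uniformly in $w$. The term with
$(f-m)q_f$ is handled in the same way, and $A_{g-f}q_g$ by \eqref{DA}. Thus
$\|SR\|_{L^2(g)}\ls\eta\dd$ and $|I_5|\ls\eta\dd(\sqrt N+\dd)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $H(s)<\infty$. When $\eta>1$, \eqref{H1} gives $H'\le C\eta^2\dd^2$. When
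$\eta\le1$, \eqref{H1} shows that either $H'\le0$ or $N\ls\dd^2$, and in the latter
case Lemma \ref{L5} gives $H'\le C\eta^\kappa\dd^2$. Since $\dd^2\le H$,
$$H'\le C(\eta^\kappa+\eta^2)H\quad\text{a.e. on }[s,\infty).$$
By \eqref{ETA} and Jensen's inequality, $\int_0^\infty(\eta^\kappa+\eta^2)\d t\ls1$.
Gronwall's lemma completes the proof.
\end{proof}

\section{Log-Harnack inequality and applications}

\subsection{Main results}

As in \cite{W}, we write $(P_t\phi)(f)=\int\phi\,P_t^*f$.

\begin{thm}\label{T2}
There is $C=C(K)$ such that for all $f_0,g_0\in\D_K$ and $t>0$,
\begin{equation}\label{ECR}
\Ent(P_t^*g_0|P_t^*f_0)\le C(1+t^{-1})\W_\rho(f_0,g_0)^2 .
\end{equation}
Equivalently, for every bounded measurable $\phi>0$,
$$(P_t\log\phi)(g_0)\le\log(P_t\phi)(f_0)+C(1+t^{-1})\W_\rho(f_0,g_0)^2 .$$
\end{thm}

\begin{cor}\label{C}
Let $f_0,g_0\in\D_K$ and $t>0$.
\begin{enumerate}
\item[$(1)$] $\|P_t^*g_0-P_t^*f_0\|_1\ls(1+t^{-1/2})\W_\rho(f_0,g_0)$.
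\item[$(2)$] $\Ent(P_t^*g_0|P_t^*f_0)\ls(1+t^{-1})\W_2(f_0,g_0)^{2-\vv}$ for every
$\vv\in(0,1)$.
\item[$(3)$] The shift log-Harnack inequality holds: for $|e|\le1$ and bounded
measurable $\phi>0$,
$$(P_t\log\phi)(f_0)\le\log\big(P_t\phi(e+\cdot)\big)(f_0)+C(1+t^{-1})|e|^2 .$$
\end{enumerate}
\end{cor}

\begin{proof}
Pinsker's inequality gives (1). By \eqref{RE}, H\"older's inequality and the moment
bounds, $\W_\rho^2\ls\W_2^{2-\vv}$ on $\D_K$, which gives (2). For (3), note that
$P_t^*$ commutes with translations. The translates $f_0(\cdot-e)$ lie in a fixed class,
and their $\W_\rho$-distance to $f_0$ is $\ls|e|$ by \eqref{RE}.
\end{proof}

\subsection{A family of interpolating SDEs}

For $\theta\in[0,1]$ let $m^\theta=(1-\theta)f+\theta g$. With one Brownian motion for
all $\theta$, consider
\begin{equation}\label{SDE}
\d X_t^\theta=2b_{m_t^\theta}(X_t^\theta)\,\d t
+\big\{\Si(2SA_{m^\theta_t}S)^{1/2}\big\}(X_t^\theta)\,\d W_t .
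\end{equation}
Its generator is $L^\theta=A_{m^\theta}:\nn^2+2b_{m^\theta}\cdot\nn$. By \eqref{AP},
\eqref{GEO} and Lemma \ref{L1}:
\begin{itemize}
\item $\Si$, $D\Psi\,\Si$, $\Si\nn^2\Psi\,\Si$ and $SA_{m^\theta}S$ are bounded and
Lipschitz in $v$, and the last one is uniformly positive definite;
\item $Sb_{m^\theta}$ is bounded, with Lipschitz constant $\ls(t\land1)^{-1/2}$;
\item away from $t=0$, the coefficients of \eqref{SDE} have bounded $v$-derivatives of
all orders.
\end{itemize}
So \eqref{SDE} is strongly well posed. By parabolic regularity, $X_t^\theta$ has for
$t>0$ a smooth density $p_t^\theta$, which solves \eqref{LIN} with $m=m^\theta$.

Let $P^0_{s,t}$ be the transition operators for $\theta=0$. For
$\phi\in C_c^\infty$, the integral $\int f_sP^0_{s,t}\phi$ does not depend on
$s\in[0,t]$. Hence $p_t^0=f_t$ if $X_0^0$ has law $f_0$, and $X^0$ is then a weak
solution of \eqref{DD}. Similarly, $p_t^1=g_t$ if $X_0^1$ has law $g_0$.

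Let $(X_0^0,X_0^1)$ be an optimal coupling for $\W_\rho(f_0,g_0)$, independent of $W$.
Join the two points by a radial segment and a shortest great circle arc, the arc lying
on the smaller of the two spheres centred at the origin. For unit vectors $e$ we have
$\Psi(re)=(\psi_1(r)e,\psi_2(r))$ with $\psi_1,\psi_2$ increasing, and
$$\rho(re,r'e')^2=\sum_{i=1,2}|\psi_i(r)-\psi_i(r')|^2+\psi_1(r)\psi_1(r')|e-e'|^2 .$$
So the image of this path under $\Psi$ has length $\ls\rho(X_0^0,X_0^1)$. We choose the
path measurably and let $\theta\mapsto\Psi(X_0^\theta)$ run through its image at
constant speed.

For $t\le1$ put $\dd_t=\dd(f_t,g_t)$, $\alpha_t=\|SA_{g_t-f_t}S\|_\infty$ and
$$E_t=\W_\rho(f_0,g_0)^2+\int_0^t(\alpha_s^2+s^{1/4}\dd_s^2)\,\d s<\infty .$$
Lemma \ref{L3}(1) and \eqref{DB} with $r=\sqrt t$ imply
\begin{equation}\label{BE}
\E|Sb_{g_t-f_t}|^2(X_t^\theta)\ls t^{-1/2}\dd_t^2 .
\end{equation}

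\begin{lem}\label{L6}
For $t\le1$ and $\theta,\theta'\in[0,1]$, we have
$\E\rho(X_t^\theta,X_t^{\theta'})^2\ls|\theta-\theta'|^2E_t$. In particular,
$\W_2(f_t,g_t)^2\ls E_t$.
\end{lem}

\begin{proof}
By It\^o's formula,
\begin{equation}\label{Z}
\d\Psi(X^\theta_t)=(L^\theta\Psi)(X_t^\theta)\,\d t+\Gamma^\theta(X_t^\theta)\,\d W_t,
\qquad \Gamma^\theta=D\Psi\,\Si\,(2SA_{m^\theta}S)^{1/2}.
\end{equation}
By the properties listed above, $L^\theta\Psi$ and $\Gamma^\theta$ are bounded. Using
also $|x-x'|\le\rho(x,x')$, we get
\begin{align*}
|\Gamma^\theta(x)-\Gamma^{\theta'}(x')|&\ls\rho(x,x')+|\theta-\theta'|\alpha_t,\\
|L^\theta\Psi(x)-L^{\theta'}\Psi(x')|&\ls t^{-1/2}\rho(x,x')
+|\theta-\theta'|\big(\alpha_t+|Sb_{g_t-f_t}|(x)\big).
\end{align*}
Let $y(t)=|\theta-\theta'|^{-2}\E\rho(X_t^\theta,X_t^{\theta'})^2$. By \eqref{BE},
$$y'\ls t^{-1/2}y+\alpha_t^2+t^{-1/4}\dd_t\sqrt y\ls t^{-3/4}y+\alpha_t^2+t^{1/4}\dd_t^2 .$$
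Since $y(0)\ls\W_\rho(f_0,g_0)^2$, Gronwall's lemma gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{lem}\label{L7}
For $0<t\le1$, we have $\Ent(g_t|f_t)\ls t^{-1}E_t$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\R^3)$ and $w_s=\log P_{s,t}^0\e^\psi$ for $s\in[t/2,t]$. This
function and its $v$-derivatives are bounded, and
$$\pp_sw+L^0w=-\nn w\cdot A_f\nn w .$$
Set
$$F(s,\theta)=\E\,w_s(X_s^\theta),\qquad J(s,\theta)=\E|\Si\nn w_s|^2(X_s^\theta).$$
By It\^o's formula and one integration by parts,
$$\pp_sF=-\int p^\theta\,\nn w\cdot A_f\nn w
-\theta\int\nn w\cdot\big(A_{g-f}\nn p^\theta-b_{g-f}\,p^\theta\big).$$
So \eqref{EL}, \eqref{FI} and \eqref{BE} yield
\begin{equation}\label{FS}
\pp_sF\le-cJ+C(s^{-1}\alpha_s^2+s^{-1/2}\dd_s^2).
\end{equation}

Next we vary $\theta$. If $|x'-x|\le1$, then by \eqref{GEO},
$$|S(x)(x'-x)|\ls\rho(x,x')+\<x\>^{1/2}|x'-x|^2 .$$
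Since $|\Si(x)|\le\<x\>^{-1/2}$, Taylor's formula gives
$$|w_s(x')-w_s(x)|\le C|\Si\nn w_s|(x)\,\rho(x,x')+C'\rho(x,x')^2,$$
where $C'$ may depend on $\psi$ and $t$. This also holds for $|x'-x|>1$, since $w$ is
bounded. By Lemma \ref{L6},
\begin{equation}\label{FT}
|F(s,\theta')-F(s,\theta)|\le C\sqrt{J(s,\theta)E_t}\,|\theta'-\theta|
+O(|\theta'-\theta|^2),
\end{equation}
uniformly in $s$ and $\theta$.

Now take $\theta(s)=(2s-t)/t$. For fixed $\theta$, both $J$ and $\pp_sF$ are continuous
in $s$, and they are uniformly bounded. Hence $s\mapsto F(s,\theta(s))$ is Lipschitz.
By \eqref{FS} and \eqref{FT}, its derivative is almost everywhere at most
$$-cJ+Ct^{-1}\sqrt{JE_t}+C(s^{-1}\alpha_s^2+s^{-1/2}\dd_s^2)
\le Ct^{-2}E_t+Ct^{-1}(\alpha_s^2+s^{1/4}\dd_s^2).$$
Integrating over $[t/2,t]$ and using Jensen's inequality, we obtain
$$\int\psi g_t=F(t,1)\le F(t/2,0)+Ct^{-1}E_t\le\log\int\e^\psi f_t+Ct^{-1}E_t .$$
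Here $C$ does not depend on $\psi$. The variational formula for the entropy gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t\le1$. Lemma \ref{L7} gives $\dd_t^2\ls t^{-1}E_t$. Then \eqref{DW} with
$r=\sqrt t$ and Lemma \ref{L6} give $\alpha_t^2\ls t^{-1/2}E_t$. Therefore
$$E_t\le\W_\rho(f_0,g_0)^2+C\int_0^ts^{-3/4}E_s\,\d s,$$
and $E_t\ls\W_\rho(f_0,g_0)^2$ by Gronwall's lemma. Thus Lemma \ref{L7} proves
\eqref{ECR} for $t\le1$. For $t>1$, apply Theorem \ref{T1} with $s=1$.
\end{proof}

\section{Sharpness and failure of the $\W_2$-estimates}

\begin{thm}\label{T3}
There are a sequence $K$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[$(1)$] Let $\omega\ge0$ be a continuous symmetric function on $\R^3\times\R^3$
vanishing on the diagonal, and let $\mathcal T_\omega$ be its optimal transport cost. If
$$\Ent(P_t^*g_0|P_t^*f_0)\le t^{-1}\mathcal T_\omega(f_0,g_0),\qquad
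t\in(0,1],\ f_0,g_0\in\D_K,$$
then $\omega\ge c\rho^2$. Moreover, $t^{-1}$ in \eqref{ECR} cannot be replaced by
$o(t^{-1})$ as $t\to0$.
\item[$(2)$] For no $t>0$ does \eqref{EC} hold on $\D_K$ with a finite constant.
\item[$(3)$] For every large $t$ there are distinct $f_0,g_0\in\D_K$ with
$$\W_2(P_t^*f_0,P_t^*g_0)\ge c\,t^{2/9}\,\W_2(f_0,g_0).$$
\end{enumerate}
\end{thm}

All the examples have the form
\begin{equation}\label{EX}
f_0=(1-\vv)\mu+\vv\phi_x,\qquad g_0=(1-\vv)\mu+\vv\phi_y,
\end{equation}
where $\phi_x$ is the uniform density on the ball $B(x,\ell)$. The density $\mu$ is the
standard Gaussian $M$, or is uniform on $B(0,1)$ or on $B(4e_1,1)$. We fix $K$ so that
$\mu(v)+\e^{-|v|/2}\le K_k\<v\>^{-k}$ in all three cases.

\begin{proof}[Proof of Theorem \ref{T3}(1) and (2)]
Let $x\ne y$, $|x|\le|y|$ and $r=\rho(x,y)$. Take $\mu$ uniform on $B(0,1)$ if
$|y|\ge2$, and on $B(4e_1,1)$ otherwise. As $r\ls\<y\>^{5/2}$, there is an absolute
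$c_0>0$ such that for small $\ell$,
\begin{equation}\label{SU}
\rho(y,\cdot)\ge3c_0r\ \text{ on supp}\,f_0,\qquad
\rho(y,\cdot)\le c_0r\ \text{ on supp}\,\phi_y .
\end{equation}
For small $\vv$ the data \eqref{EX} lie in $\D_K$. The coefficients in \eqref{Z} are
bounded uniformly in time. So the exponential martingale inequality gives, for
$\theta=0,1$ and $r\ge C(t+\sqrt t)$,
$$\P\big(\rho(X_0^\theta,X_t^\theta)\ge c_0r\,\big|\,X_0^\theta\big)
\le8\e^{-cr^2/t}\le\tfrac12 .$$
For $B=\{\rho(y,\cdot)<2c_0r\}$ we obtain $f_t(B)\le8\e^{-cr^2/t}$ and
$g_t(B)\ge\vv/2$. The entropy is nonnegative and at least
$g_t(B)\{\log(g_t(B)/f_t(B))-1\}$. Hence
\begin{equation}\label{LB}
\Ent(g_t|f_t)\ge\frac\vv2\Big(\frac{cr^2}t-\log\frac C\vv\Big).
\end{equation}
Thus $\liminf_{t\to0}t\,\Ent(g_t|f_t)\ge c\vv r^2/2$. On the other hand,
$\mathcal T_\omega(f_0,g_0)\le\vv\sup_{B(x,\ell)\times B(y,\ell)}\omega$. Dividing by
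$\vv$ and letting $\ell\to0$ proves (1).

For (2), take $x=Re_1$, $y=(R+1)e_1$ and $\vv=\e^{-R}$ with $R$ large. Then
$r\asymp R^{3/2}$, and by \eqref{RE} condition \eqref{SU} holds with $\ell$ independent
of $R$. For fixed $t$, \eqref{LB} gives $\Ent(g_t|f_t)\ge c\vv R^3/t$ for large $R$,
whereas $\W_2(f_0,g_0)^2\le\vv$.
\end{proof}

The reason for (3) is that the cube of the speed of a fast particle decreases at an
almost constant rate. Differences of speed are therefore amplified as particles slow
down.

\begin{proof}[Proof of Theorem \ref{T3}(3)]
Let $\Lambda$ be a large constant, to be fixed below, and define $R$ by
$R^3-\Lambda R^2=6t$. In \eqref{EX} take
$$\mu=M,\qquad \ell=1,\qquad x=Re_1,\qquad y=(R+\Lambda)e_1,\qquad \vv=\e^{-R}.$$
Then $\W_2(f_0,g_0)\le\Lambda\sqrt\vv$. By the $H$-theorem and the conservation laws,
$\Ent(f_s|M)\le\Ent(f_0|M)\ls\vv R^2$. Since $f_s$ is bounded, for all $s\ge0$
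$$\|A_{f_s-M}\|_\infty+\|b_{f_s-M}\|_\infty\ls\|f_s-M\|_1^{1/3}\ls\e^{-R/7},$$
and the same holds for $g_s$. We have $b_M=-A_Mv$ by \eqref{V}. By Newton's theorem,
each of $\tr A_M$ and $v\cdot A_Mv=-v\cdot b_M$ equals $2|v|^{-1}+O(\e^{-|v|^2/4})$ for
$|v|\ge1$. Consequently, for $\theta=0,1$ and $1\le|v|\le2R$,
\begin{equation}\label{LY}
\begin{gathered}
L^\theta|v|^3=-6+O(|v|^{-2}),\qquad \nn|v|^3\cdot A_{m^\theta}\nn|v|^3\ls R,\\
L^\theta\e^{|v|^2/4}=\Big(-\frac1{2|v|}+O(|v|^{-2})\Big)\e^{|v|^2/4}.
\end{gathered}
\end{equation}
In particular $L^0\e^{|v|^2/4}\le C$ on $B(0,2R)$. So, if the linear equation
\eqref{SDE} with $\theta=0$ is started from $M$, the probability of reaching
$\{|v|\ge R^{2/3}\}$ by time $t$ is $\ls R^3\e^{-R^{4/3}/4}=o(\vv)$.

Next start \eqref{SDE} from $\phi_x$ with $\theta=0$, or from $\phi_y$ with $\theta=1$.
Let $Y=|X^\theta|^3$, and let $\tau$ be the exit time of $Y$ from $(R^2,8R^3)$. By
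\eqref{LY}, for $s\le t\land\tau$ the process $Y_s-Y_0+6s$ is the sum of a term
$O(R^{5/3})$ and a martingale with quadratic variation $O(R^4)$. By Doob's inequality
there is $C_1$, independent of $\Lambda$, such that with probability at least $9/10$,
$$\sup_{s\le t\land\tau}|Y_s-Y_0+6s|\le C_1R^2 .$$
In the first case $|Y_0-R^3|\le4R^2$. In the second case
$R^3+3(\Lambda-1)R^2\le Y_0\le2R^3$. Fix $\Lambda=C_1+6$. On the above event we then
have $\tau>t$, with $Y_t<2\Lambda R^2$ in the first case and $Y_t\ge3\Lambda R^2$ in
the second. Therefore
$$f_t(|v|^3\ge2\Lambda R^2)\le\frac\vv{10}+o(\vv),\qquad
g_t(|v|^3\ge3\Lambda R^2)\ge\frac{9\vv}{10}.$$
Any coupling of $f_t$ and $g_t$ must move a mass $\vv/2$ over a distance $cR^{2/3}$.
So $\W_2(f_t,g_t)\ge c\sqrt\vv R^{2/3}$, and $R^3\ge6t$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, \emph{Distances between
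transition probabilities of diffusions and applications to nonlinear
Fokker--Planck--Kolmogorov equations}, J. Funct. Anal. 271 (2016).

\bibitem{CDH} K. Carrapatoso, L. Desvillettes, L. He, \emph{Estimates for the large time
behavior of the Landau equation in the Coulomb case}, Arch. Ration. Mech. Anal. 224
(2017).

\bibitem{CM} K. Carrapatoso, S. Mischler, \emph{Landau equation for very soft and Coulomb
potentials near Maxwellians}, Ann. PDE 3 (2017).

\bibitem{FW} X. Feng, Z. Wang, \emph{Quantitative Kac's particle approximation for the
Landau equation with Coulomb interactions}, arXiv:2612.05077.

\bibitem{F} N. Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau
equation with a Coulomb potential}, Comm. Math. Phys. 299 (2010).

\bibitem{GrS} P. T. Gressman, R. M. Strain, \emph{Global classical solutions of the
Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011).

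\bibitem{GS} N. Guillen, L. Silvestre, \emph{The Landau equation does not blow up}, Acta
Math. 234 (2025); arXiv:2311.09420.

\bibitem{HRW1} X. Huang, P. Ren, F.-Y. Wang, \emph{Entropy-cost inequalities for
McKean--Vlasov SDEs with singular interactions}, arXiv:2505.19787.

\bibitem{HRW2} X. Huang, P. Ren, F.-Y. Wang, \emph{Regularity estimates for nonlinear
Fokker--Planck equations with local distributional kernels}, arXiv:2602.10841.

\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World
Scientific, 1996.

\bibitem{RW} P. Ren, F.-Y. Wang, \emph{Bi-coupling method and applications},
arXiv:2302.13500.

\bibitem{RoW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for stochastic
differential equations in Hilbert spaces and its consequences}, Infin. Dimens. Anal.
Quantum Probab. Relat. Top. 13 (2010).

\bibitem{S} L. Silvestre, \emph{Upper bounds for parabolic equations and the Landau
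equation}, J. Differential Equations 262 (2017).

\bibitem{T} C. Tabary, \emph{Weak-strong uniqueness for the Landau equation by a relative
entropy method}, preprint, 2025.

\bibitem{W} F.-Y. Wang, \emph{Distribution dependent SDEs for Landau type equations},
Stochastic Process. Appl. 128 (2018).

\end{thebibliography}
\end{document}
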